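\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Bilinear Fourier integral operators and semilinear waves]{Bilinear Fourier integral operators and the sharp $L^p$ theory of semilinear wave equations in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

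\begin{abstract}
We determine, up to the end-point, the regularity needed to solve the wave equation on $\R^3$ with a non-linearity of degree $k\geq3$ and data in $W^{s,p}\times W^{s-1,p}$, $2\leq p\leq\infty$. The problem is locally well-posed if
\[
s>\max\Big\{1+\frac1p-\frac2{k-1},\ 1-\frac1k-\frac1{k-1}\Big\}.
\]
Below this index, arbitrarily small data for the focusing equation blow up arbitrarily fast. In particular, the critical H\"older exponent for the cubic equation is $1/6$. The proof rests on a sharp space-time estimate for bilinear Fourier integral operators with wave phases. In dimensions $n\geq3$, averaging in time gains almost half a derivative from $L^2\times L^\infty$ to $L^2$, although neither linear factor gains anything.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the interaction of waves whose initial data are measured in $L^p$. The simplest interaction is described by the \emph{bilinear Fourier integral operator}
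\[
T_\sigma(f,g)(t,x)=\frac1{(2\pi)^{2n}}\iint\sigma(x,\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{i\varphi_1(t,x,\xi)+i\varphi_2(t,x,\eta)}\dd\xi\dd\eta .
\]
Here $\widehat f(\xi)=\int_{\R^n}f(x)e^{-ix\cdot\xi}\dd x$, the \emph{phases} are $\varphi_j(t,x,\xi)=x\cdot\xi\pm t|\xi|$ with any choice of the two signs, and the \emph{amplitude} lies in the class of R.~Coifman and Y.~Meyer \cite{CM}.

\begin{defn}
For $m\in\R$, the class $S^m_{1,0}(n,2)$ consists of the smooth functions $\sigma$ on $\R^{3n}$ such that, for all multi-indices $\alpha,\beta,\gamma$,
\[
|\partial_\xi^\alpha\partial_\eta^\beta\partial_x^\gamma\sigma(x,\xi,\eta)|\leq C_{\alpha,\beta,\gamma}(1+|\xi|+|\eta|)^{m-|\alpha|-|\beta|}.
\]
\end{defn}

At a fixed time, and for more general phases, such operators go back to L.~Grafakos and M.~Peloso \cite{GP}. S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach proved their $L^2\times L^2\to L^1$ boundedness for $m=0$ in \cite{RRS1}, and a bilinear Seeger--Sogge--Stein theorem in \cite{RRS2}. For $p,q\geq2$ and $1/r=1/p+1/q>0$, the order needed for boundedness from $L^p\times L^q$ to $L^r$ is
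\begin{equation}\label{fixed}
m\leq-(n-1)+\frac{n-1}r,
\end{equation}
and T.~Kato, A.~Miyachi and N.~Tomita \cite{KMT} showed that this is optimal.

A linear wave gains almost $1/p$ derivatives in $L^p$ when averaged in time, provided $p$ is large enough. This was proved for $p\geq2(n+1)/(n-1)$ by J.~Bourgain and C.~Demeter \cite{BD}, and the full range $p\geq3$ for $n=3$ has been announced in \cite{OAI}. D.~Cardona \cite{C} has transferred estimates of this kind to bilinear operators, when both $p$ and $q$ lie in the linear range. For $L^2\times L^\infty$ the linear theory offers no gain at all.

As explained in \cite{RRS3}, a principal reason to study these operators is to understand non-linear wave equations with data outside $L^2$. We consider
\begin{equation}\label{nlw}
\Box u:=\partial_t^2u-\Delta u=F(u),\qquad u(0)=u_0,\quad\partial_tu(0)=u_1,\qquad x\in\R^3,
\end{equation}
where, for some real number $k\geq3$,
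\begin{equation}\label{F}
F(0)=0\quad\text{and}\quad|F(a)-F(b)|\leq C_F\max\{|a|,|b|\}^{k-1}|a-b|.
\end{equation}
We read \eqref{nlw} as the integral equation $u=z+\cR F(u)$. Here $z$ is the free wave with data $(u_0,u_1)$ and, with $|D|=\sqrt{-\Delta}$,
\begin{align*}
\cR G(t,x)&=\int_0^t\frac{\sin((t-t')|D|)}{|D|}G(t')(x)\dd t'\\
&=\frac1{4\pi}\int_0^t\int_{\mathbb S^2}G(t',x+(t-t')\omega)(t-t')\dd\omega\dd t'.
\end{align*}

To measure the data, fix a smooth, radial and radially non-increasing function $\psi_1$, equal to one for $|\xi|\leq1$ and to zero for $|\xi|\geq2$. For $\lambda=2,4,8,\dots$ put $\psi_\lambda(\xi)=\psi_1(\xi/\lambda)-\psi_1(2\xi/\lambda)$, and let $P_\lambda=\psi_\lambda(D)$.

\begin{defn}
For $s\in\R$ and $2\leq p\leq\infty$ we set
\[
\|(u_0,u_1)\|_{s,p}=\sup_{\lambda\geq1}\big(\lambda^s\|P_\lambda u_0\|_{L^p}+\lambda^{s-1}\|P_\lambda u_1\|_{L^p}\big).
\]
\end{defn}

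This is the norm of $B^s_{p,\infty}\times B^{s-1}_{p,\infty}$, which is the H\"older--Zygmund space $C^s\times C^{s-1}$ when $p=\infty$. Our conditions on $s$ are strict inequalities, so the results below hold equally for $W^{s,p}\times W^{s-1,p}$.

For $p=2$, the critical regularity is $s=3/2-2/(k-1)$, by the work of H.~Lindblad and C.~Sogge \cite{LS}. Their theory relies on the estimates of R.~Strichartz, of which we need the following case (see \cite{St,LS}). We write $S=[0,1]\times\R^n$ and $\cE=C([0,1];H^{1/2})\cap C^1([0,1];H^{-1/2})$.

\begin{thm}\label{strichartz}
If $n=3$, then
\[
\|e^{\pm it|D|}h\|_{L^4(S)}\leq C\|h\|_{H^{1/2}}\quad\text{and}\quad\|\cR G\|_{L^4(S)}+\|\cR G\|_{\cE}\leq C\|G\|_{L^{4/3}(S)}.
\]
\end{thm}

Below the critical regularity, N.~Burq and N.~Tzvetkov \cite{BT} solved the cubic equation for random data. For deterministic data in $L^p$-based spaces the closest work is that of J.~Rozendaal and R.~Schippa \cite{RS} (see also \cite{LRSY}), who combined linear local smoothing with Strichartz estimates, mainly in the plane. On $\R^3$ this method requires $z\in L^{2k-2}_{\mathrm{loc}}$. For the cubic equation it gives $s>\max\{1/p,1/4\}$, and it stops there, because for $s<1/4$ even H\"older data need not produce a wave in $L^4_{\mathrm{loc}}$.

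Our aim is to find the true threshold for every $k\geq3$ and every $p\geq2$. The first step is a bilinear estimate which improves \eqref{fixed} by almost $1/r$, including at $L^2\times L^\infty$.

\begin{thm}\label{bilinear}
Let $n\geq3$, $2\leq p,q\leq\infty$ and $1/r=1/p+1/q\leq1/2$. If $\sigma\in S^m_{1,0}(n,2)$ and $m<-(n-1)+n/r$, then
\[
\|T_\sigma(f,g)\|_{L^r(S)}\leq C\|f\|_{L^p(\R^n)}\|g\|_{L^q(\R^n)}
\]
for Schwartz functions $f$ and $g$. This is false in general if $m>-(n-1)+n/r$.
\end{thm}

For the non-linear problem we use the index
\[
s_k(p)=\max\Big\{1+\frac1p-\frac2{k-1},\ 1-\frac1k-\frac1{k-1}\Big\}
\]
and the norm
\[
\|v\|_X=\|v\|_{L^{2k-2}(S)}+\|\cR(|v|^{k-1})\|_{L^\infty(S)}^{1/(k-1)}.
\]
For $T\leq1$, let $X_T$ be the space of functions on $[0,T]\times\R^3$ for which $\sup_B\|\one_{[0,T]\times B}\,v\|_X$ is finite, the supremum being over balls of radius one. Our main results are the next two theorems.

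\begin{thm}\label{main}
Let $F$ satisfy \eqref{F} with $k\geq3$, let $2\leq p\leq\infty$ and let $s>s_k(p)$. For every $M>0$ there is $T\in(0,1]$ such that the following hold whenever $\|(u_0,u_1)\|_{s,p}\leq M$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{m1} There is exactly one $v\in X_T$ for which $u=z+v$ solves \eqref{nlw} on $[0,T]\times\R^3$.
\item\label{m2} $F(u)$ is locally integrable and $v\in C([0,T];H^{1/2}_{\mathrm{loc}})\cap C^1([0,T];H^{-1/2}_{\mathrm{loc}})$.
\item\label{m3} The map $(u_0,u_1)\mapsto v$ is Lipschitz into $X_T$ and into the spaces in \ref{m2}.
\item\label{m4} If $z$ is bounded on $[0,T]\times\R^3$, then so is $u$.
\end{enumerate}
\end{thm}

\begin{thm}\label{blowup}
Let $F(u)=|u|^{k-1}u$ or $F(u)=|u|^k$ with $k\geq3$, let $2\leq p\leq\infty$ and let $s<s_k(p)$. For every $\delta>0$ there are real $u_0,u_1\in C_c^\infty(\R^3)$ with $\|(u_0,u_1)\|_{s,p}\leq\delta$ for which \eqref{nlw} has no bounded solution on $[0,\delta]\times\R^3$.
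\end{thm}

Thus the threshold for the cubic equation is $\max\{1/p,1/6\}$, and the critical H\"older exponent for the quintic equation is $11/20$. For every $p>2$, Theorem \ref{main} admits data which are supercritical on the $L^2$-Sobolev scale. For $p>2k-2$ it admits solutions which are not locally in the critical Strichartz space $L^{2k-2}$. We do not decide the end-point cases of these theorems. Theorem \ref{main} applies to both signs of the non-linearity, but we make no claim of sharpness for the defocusing sign.

The positive results have a common source. An exact identity shows that a wave with bounded data has an $L^2$ trace on every backward light cone, with only a logarithmic loss. A $TT^*$ argument, in the spirit of the weighted estimates of A.~Ruiz and L.~Vega \cite{RV}, then makes the square of that wave an admissible weight for a second wave with $L^2$ data. No decoupling or linear local smoothing theorem is used. To pass to \eqref{nlw} we exploit the positivity of $\cR$, as did F.~John \cite{J} and M.~Beceanu and A.~Soffer \cite{BS}.

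The second term in $s_k(p)$ comes from a mechanism with two stages. H\"older data can focus along a whole light ray. The non-linearity converts this concentration into a new wave packet travelling along the ray, and it is the new packet that blows up. This last step uses a Lorentz transformation, as in the counterexamples of \cite{LS}.

Throughout, $\lambda$ and $\mu$ are powers of two, at least one. We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on fixed parameters, and $A\approx B$ if also $B\lesssim A$. The symbol $\lessapprox$ allows in addition a fixed power of $\log(2\lambda)$.

\section{The Proof of Theorem \ref{bilinear}}

Let $n\geq3$ and write $U_\lambda f(t,x)=e^{\pm it|D|}P_\lambda f(x)$, for either sign. By the standard stationary phase estimate, for $\lambda\geq2$ and all $N$ the convolution kernels of $e^{\pm it|D|}P_\lambda$ and $e^{\pm it|D|}P_\lambda^2$ are bounded by
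\begin{equation}\label{kernel}
C_N\lambda^n(1+\lambda|t|)^{-(n-1)/2}\big(1+\lambda\big||x|-|t|\big|\big)^{-N}.
\end{equation}
For $\lambda=1$ and $|t|\leq1$ they are $O((1+|x|)^{-n-1})$. Consequently
\begin{equation}\label{sup}
\|U_\lambda f(t)\|_{L^\infty}\lesssim(1+\lambda|t|)^{(n-1)/2}\|f\|_{L^\infty},
\end{equation}
for all $t$ if $\lambda\geq2$ and for $|t|\leq1$ if $\lambda=1$.

For $V\geq0$ consider the integral over the backward light cone with vertex $(T,x)$,
\[
\cC V(T,x)=\int_0^T\int_{\Sph}V(t,x+(T-t)\omega)(T-t)^{n-2}\dd\omega\dd t,
\]
and set
\[
[V]=\operatorname*{ess\,sup}_{T>0,\ x\in\R^n}(1+T)^{-n}\,\cC(\one_SV)(T,x).
\]
For any unit cube $Q$ we have
\begin{equation}\label{mass}
\|V\|_{L^1([0,1]\times Q)}\lesssim[V]\lesssim\|V\|_{L^\infty(S)}.
\end{equation}
The second inequality is clear. The first follows by integrating $\cC(\one_{[0,1]\times Q}V)$ over $2\leq T\leq3$ and $x\in\R^n$, where it is supported in a set of bounded measure.

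Everything in this section and the next depends on the following trace estimate, which is proved in Section \ref{conesection}.

\begin{thm}\label{cone}
For $n\geq3$ and $\lambda\geq1$,
\[
\big[|U_\lambda f|^2\big]\lesssim\log(2\lambda)\min\big\{\|f\|_{L^\infty}^2,\ \lambda\|f\|_{L^2}^2\big\}.
\]
\end{thm}

We combine it with the fact that $[\,\cdot\,]$ controls weighted $L^2$ estimates. Let $U_\mu^*G=\int_0^1e^{\mp it|D|}P_\mu G(t)\dd t$.

\begin{lem}\label{schur}
For $\mu\geq2$, $G\in L^1(S)$, $V\geq0$ and $a>0$,
\begin{align}
\|U_\mu^*G\|_{L^2}^2&\lesssim\mu^{n-2}\,[|G|]\,\|G\|_{L^1(S)},\label{tt}\\
\int_{S\cap\{|U_\mu f|>a\}}V&\lesssim\mu^{n-2}\,[V]\,a^{-2}\|f\|_{L^2}^2.\label{weak}
\end{align}
Moreover, for $\mu\geq1$,
\begin{equation}\label{strong}
\int_S|U_\mu f|^2V\lesssim\mu^{n-2}\log(2\mu)\,[V]\,\|f\|_{L^2}^2.
\end{equation}
\end{lem}

\begin{proof}
Let $K$ be the kernel of $e^{\pm it|D|}P_\mu^2$. Expanding the square and using symmetry,
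\[
\|U_\mu^*G\|_{L^2}^2\leq2\int_S|G(t,x)|\Big(\int_0^t\!\int|K(t-t',x-y)||G(t',y)|\dd y\dd t'\Big)\dd x\dd t.
\]
In the inner integral put $y=x+\rho\omega$ and $\rho=T-t'$, so that $\rho-(t-t')=T-t$. We have $\mu\rho\leq(1+\mu(t-t'))(1+\mu|T-t|)$. Since $n\geq3$, \eqref{kernel} gives
\[
\rho\,|K(t-t',x-y)|\lesssim\mu^{n-1}(1+\mu|T-t|)^{-n-2}.
\]
For almost every $x$, the inner integral is therefore at most a constant times
\[
\mu^{n-1}\int_0^\infty(1+\mu|T-t|)^{-n-2}\,\cC(\one_S|G|)(T,x)\dd T\lesssim\mu^{n-2}[|G|].
\]
This proves \eqref{tt}.

For \eqref{weak}, let $E$ be a bounded subset of $S\cap\{|U_\mu f|>a\}$ and take $G=\one_EV\,U_\mu f/|U_\mu f|$. We may assume $[V]<\infty$, and then $\int_EV<\infty$ by \eqref{mass}. Now
\[
a\int_EV\leq|\langle f,U_\mu^*G\rangle|\lesssim\|f\|_{L^2}\Big(\mu^{n-2}[V]\int_EV\Big)^{1/2},
\]
which gives \eqref{weak}.

For \eqref{strong}, let $Q_j=j+[0,1)^n$ and $f_j=\one_{Q_j}f$ for $j\in\Z^n$. We claim that
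\[
\int_{[0,1]\times Q_i}|U_\mu f_j|^2V\lesssim\mu^{n-2}\log(2\mu)[V](1+|i-j|)^{-2n-2}\|f_j\|_{L^2}^2.
\]
If $\mu=1$ or $|i-j|\geq3n$, the kernel bounds give $|U_\mu f_j|\lesssim(1+|i-j|)^{-n-1}\|f_j\|_{L^2}$ on $[0,1]\times Q_i$, and the claim follows from \eqref{mass}. Otherwise we use \eqref{mass} where $|U_\mu f_j|\leq\|f_j\|_{L^2}$. As $|U_\mu f_j|\lesssim\mu^{n/2}\|f_j\|_{L^2}$, only $O(\log(2\mu))$ dyadic level sets of $|U_\mu f_j|$ remain, and \eqref{weak} applies to each. The claim and Young's inequality on $\Z^n$ yield \eqref{strong}.
\end{proof}

Let $\Lambda=\max\{\mu,\lambda\}$. Taking $V=|U_\lambda g|^2$ in \eqref{strong} and applying Theorem \ref{cone}, we obtain the case $(p,q)=(2,\infty)$ of
\begin{equation}\label{product}
\|U_\mu f\cdot U_\lambda g\|_{L^r(S)}\lesssim\Lambda^{n-1-n/r}\log(2\Lambda)\|f\|_{L^p}\|g\|_{L^q}.
\end{equation}
The case $(\infty,2)$ is symmetric and the case $(\infty,\infty)$ follows from \eqref{sup}. Bilinear interpolation gives \eqref{product} whenever $1/p+1/q\leq1/2$. We note in passing that for $n=3$, $p=q=4$ and $f=g$ this is the $L^4$ local smoothing estimate of \cite{BD}, with a logarithmic loss.

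The amplitude is removed by the method of \cite{CM}. On the support of $\psi_\mu(\xi)\psi_\lambda(\eta)$ we have $1+|\xi|+|\eta|\approx\Lambda$. We cut $\sigma$ off smoothly to a slightly larger region of this form and expand it in a Fourier series on $[-\pi\Lambda,\pi\Lambda]^{2n}$. On that support we get
\[
\sigma(x,\xi,\eta)=\sum_{j,l\in\Z^n}c_{j,l}(x)e^{i(j\cdot\xi+l\cdot\eta)/\Lambda},\qquad|c_{j,l}(x)|\lesssim\Lambda^m(1+|j|+|l|)^{-2n-1}.
\]
The exponentials merely translate $f$ and $g$. Hence \eqref{product} shows that
\[
\|T_\sigma(P_\mu f,P_\lambda g)\|_{L^r(S)}\lesssim\Lambda^{m+n-1-n/r}\log(2\Lambda)\|f\|_{L^p}\|g\|_{L^q},
\]
which is summable in $\mu$ and $\lambda$ when $m<-(n-1)+n/r$.

For the necessity, take $\sigma=(1+|\xi|^2+|\eta|^2)^{m/2}$. Let $\widehat f$ and $\widehat g$ be $e^{\mp i|\xi|/2}\psi_\lambda(\xi)$, with signs opposite to those in $\varphi_1$ and $\varphi_2$. Then $\|f\|_{L^p}\|g\|_{L^q}\lesssim\lambda^{n+1-1/r}$ by \eqref{kernel}, while $|T_\sigma(f,g)|\gtrsim\lambda^{m+2n}$ for $|t-1/2|+|x|\leq c/\lambda$. Boundedness thus forces $m+2n-(n+1)/r\leq n+1-1/r$, that is, $m\leq-(n-1)+n/r$. \qed

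\section{The Proof of Theorem \ref{main}}

In this section and the next, $n=3$, so $\cR=(4\pi)^{-1}\cC$. The convolution of the uniform probability measures on the spheres of radii $a$ and $b$ has density $(8\pi ab|x|)^{-1}$ on $\{|a-b|<|x|<a+b\}$. Taking $b=t-a$, multiplying by $ab$ and integrating in $a$, we recover the classical fact that $\cR^2$ has kernel $(8\pi)^{-1}\one_{\{t>|x|\}}$. In particular,
\begin{equation}\label{RR}
\|\cR\cR G\|_{L^\infty(S)}\leq\|G\|_{L^1(S)}.
\end{equation}

Let $\Gamma=\{(t,x)\in S:|x|\leq2-t\}$ and $\Gamma_T=\Gamma\cap\{t\leq T\}$. The values of $\cR G$ on $\Gamma_T$ depend only on the values of $G$ on $\Gamma_T$. For functions supported in $\Gamma$ we define
\[
\cN(G)=\|G\|_{L^1}+\big\|\cR|G|\big\|_X+\sup_{|G'|\leq|G|}\|\cR G'\|_{\cE}\qquad\text{and}\qquad\tn{Z}=\cN(|Z|^k)^{1/k}.
\]
Both functionals are homogeneous, and increase with the modulus of their argument. If $|G'|\leq\sum|G_j|$, then $G'=\sum G_j'$ with $|G_j'|\leq|G_j|$, so $\cN$ is countably subadditive. So is $\tn{\cdot}$, by the convexity inequality $(\sum|Z_j|)^k\leq\sum\theta_j^{1-k}|Z_j|^k$ with $\theta_j=\tn{Z_j}/\sum_i\tn{Z_i}$.

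We will estimate $\tn{\cdot}$ first for elements of $X$ and then for free waves, which need not belong to $X$.

\begin{lem}\label{closed}
If $v$ is supported in $\Gamma$, then $\tn{v}^k\lesssim\|v\|_X^{k-2}\|v\|_{L^{2k-2}}^2$.
\end{lem}

\begin{proof}
Let $V=|v|^{k-1}$. Since $\cR$ is positive, H\"older's inequality gives
\[
(\cR|v|^k)^{k-1}\leq(\cR V)^{k-2}\,\cR(V^2)\quad\text{and}\quad(\cR|v|^k)^{2k-2}\leq(\cR V)^{2k-6}\big(\cR(V^{3/2})\big)^4.
\]
The first inequality and \eqref{RR} yield
\[
\big\|\cR\big((\cR|v|^k)^{k-1}\big)\big\|_{L^\infty(S)}\leq\big(\|v\|_X^{k-2}\|v\|_{L^{2k-2}}^2\big)^{k-1}.
\]
The second and Theorem \ref{strichartz} yield $\|\cR|v|^k\|_{L^{2k-2}(S)}\lesssim\|v\|_X^{k-3}\|v\|_{L^{2k-2}}^3$. Finally, $\Gamma$ is bounded and $4k/3\leq2k-2$, so $|v|^k$ has norm $O(\|v\|_{L^{2k-2}}^k)$ in both $L^1$ and $L^{4/3}$. By Theorem \ref{strichartz}, this controls the other two terms of $\cN(|v|^k)$.
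\end{proof}

\begin{lem}\label{duhamel}
Let $G\geq0$ be supported in $\Gamma$ and suppose that $[G]\leq A$, $\|G\|_{L^1}\leq B$ and $\|G\|_{L^\infty}\leq LA$, where $L\geq2$. Then
\[
\cN(G)\lesssim(A^{k-2}B)^{1/(k-1)}\log L.
\]
\end{lem}

\begin{proof}
We may take $B=\|G\|_{L^1}>0$, and then $B\lesssim A$ by \eqref{mass}. We claim that
\begin{equation}\label{claim}
\|\cR G'\|_{L^4(S)}+\|\cR G'\|_{\cE}\lesssim(AB)^{1/2}\log L\qquad\text{if }|G'|\leq G.
\end{equation}
This implies the lemma. Indeed, $\cR G\lesssim A$ on $S$, so \eqref{RR} and \eqref{claim} give
\[
\big\|\cR\big((\cR G)^{k-1}\big)\big\|_{L^\infty(S)}\lesssim A^{k-2}B\quad\text{and}\quad\|\cR G\|_{L^{2k-2}(S)}^{2k-2}\lesssim A^{2k-6}(AB)^2(\log L)^4.
\]
For the other two terms of $\cN(G)$ we use $B\lesssim(AB)^{1/2}\lesssim(A^{k-2}B)^{1/(k-1)}$.

To prove \eqref{claim}, write $I_\mu=\|P_\mu\cR G'\|_{L^4(S)}+\|P_\mu\cR G'\|_{\cE}$. The kernels of $|D|^{-1}\sin(t|D|)P_1$ and $\cos(t|D|)P_1$ are Schwartz functions uniformly for $|t|\leq1$, so $I_1\lesssim B$. For $\mu\geq2$, Theorem \ref{strichartz} and Minkowski's inequality give
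\[
I_\mu\lesssim\mu^{-1/2}\|G\|_{L^2}\leq\mu^{-1/2}(LAB)^{1/2},
\]
which disposes of the sum over $\mu>L$. It remains to show that $I_\mu\lesssim(AB)^{1/2}$ for each $\mu\geq2$.

For an interval $J\subset[0,1]$ consider the free wave
\[
w_J(t)=\int_J\frac{\sin((t-t')|D|)}{|D|}P_\mu G'(t')\dd t'.
\]
By \eqref{tt} and Theorem \ref{strichartz},
\begin{equation}\label{wJ}
\|w_J\|_{L^4(S)}+\|w_J\|_{\cE}\lesssim\big(A\|G\|_{L^1(J\times\R^3)}\big)^{1/2}.
\end{equation}
At time $t$, the functions $P_\mu\cR G'$ and $w_{[0,t]}$ have the same Cauchy data, so the bound in $\cE$ follows.

For the bound in $L^4$ we use the argument of M.~Christ and A.~Kiselev \cite{CK}. Let $\ell(t)=(2B)^{-1}\|G\|_{L^1([0,t]\times\R^3)}\in[0,1)$. The set $\{0\leq a<b<1\}$ is the disjoint union of the squares $I^-\times I^+$, where $I^-$ and $I^+$ are the left and right halves of a half-open dyadic interval $I\subset[0,1)$. Since $G$ vanishes almost everywhere on any time interval where $\ell$ is constant,
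\[
P_\mu\cR G'(t)=\sum_{j\geq0}\ \sum_{|I|=2^{-j}}\one_{I^+}(\ell(t))\,w_{\ell^{-1}(I^-)}(t).
\]
The inner sum has $2^j$ terms with disjoint supports. By \eqref{wJ} its $L^4$-norm is $O(2^{j/4}(2^{-j}AB)^{1/2})$, which is summable in $j$.
\end{proof}

\begin{prop}\label{free}
If $s>s_k(p)$, there is $\varepsilon>0$ such that, for $0<T\leq1$,
\[
\tn{\one_{\Gamma_T}z}\lesssim T^\varepsilon\|(u_0,u_1)\|_{s,p}.
\]
\end{prop}

\begin{proof}
Put $p_k=k(k-1)$ and observe that
\begin{equation}\label{index}
s_k(p)=\frac{k^2-3k+1}{p_k}+\Big(\frac1p-\frac1{p_k}\Big)_+.
\end{equation}

First let $\lambda\geq2$ and $w=U_\lambda f$, where $\|f\|_{L^2}\leq1$. Set $\nu(f)=\min\{\|f\|_{L^\infty},\lambda^{1/2}\|f\|_{L^2}\}$ and abbreviate it to $\nu$. By \eqref{sup}, Bernstein's inequality and Theorem \ref{cone},
\[
\|w\|_{L^\infty(S)}\lesssim\lambda\nu\qquad\text{and}\qquad[|w|^2]\lesssim\nu^2\log\lambda.
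\]
For dyadic $h$ with $1\leq h\lesssim\lambda\nu$, let $E_h=\Gamma\cap\{h<|w|\leq2h\}$ and $G_h=\one_{E_h}|w|^k$. We have $G_h\lesssim h^{k-2}\one_{E_h}|w|^2$. Using \eqref{weak} with $V=|w|^2$ for the second inequality, we get
\[
[G_h]\lesssim h^{k-2}\nu^2\log\lambda\qquad\text{and}\qquad\|G_h\|_{L^1}\lesssim\lambda h^{k-4}\nu^2\|f\|_{L^2}^2\log\lambda.
\]
Also $G_h\lesssim h^k\lesssim\lambda^2h^{k-2}\nu^2$, so Lemma \ref{duhamel} applies with $L\approx\lambda^2$. It gives
\[
\tn{\one_{E_h}w}^{p_k}\lessapprox\lambda h^{k(k-3)}\nu^{2k-2}\|f\|_{L^2}^2\lesssim\lambda^{k^2-3k+1}\nu^{p_k-2}\|f\|_{L^2}^2.
\]
There are $O(\log\lambda)$ values of $h$, and by Lemma \ref{closed} the set where $|w|\leq1$ contributes $O(1)$. Thus
\begin{equation}\label{piece}
\tn{\one_\Gamma U_\lambda f}^{p_k}\lessapprox1+\lambda^{k^2-3k+1}\nu(f)^{p_k-2}\|f\|_{L^2}^2.
\end{equation}

Next suppose in addition that $\|f\|_{L^p}\leq1$ and $\|f\|_{L^\infty}\lesssim\lambda^{3/2}$. Split $f$ into $\one_{\{|f|\leq1\}}f$ and $O(\log\lambda)$ pieces $f_H=\one_{\{H<|f|\leq2H\}}f$ with $H\geq1$ dyadic. The latter occur only if $p<\infty$, and satisfy $\|f_H\|_{L^2}^2\leq H^{2-p}$. We claim that each piece $g$ satisfies
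\[
\nu(g)^{p_k-2}\|g\|_{L^2}^2\lesssim\lambda^{(p_k/p-1)_+}.
\]
This is clear for the first piece. If $H^p\leq\lambda$, then $\nu(f_H)\leq2H$ and the left-hand side is $O(H^{p_k-p})$, which suffices. If $H^p>\lambda$, then $\|f_H\|_{L^2}^2\leq\lambda^{2/p-1}$ and $\nu(f_H)\leq\lambda^{1/p}$, which also suffices. From \eqref{index} and \eqref{piece} we conclude that
\begin{equation}\label{dyadic}
\tn{\one_\Gamma U_\lambda f}\lessapprox\lambda^{s_k(p)}.
\end{equation}

Finally, multiplying the data by a fixed test function equal to one near $\{|x|\leq2\}$ does not change $z$ on $\Gamma$. This multiplication maps $B^a_{p,\infty}$ boundedly into $B^a_{p,\infty}\cap B^a_{2,\infty}$ for every real $a$. So we may assume that $\|(u_0,u_1)\|_{s,p}+\|(u_0,u_1)\|_{s,2}\leq1$. For $\lambda\geq2$, the wave $P_\lambda z$ is then the sum of two terms $C\lambda^{-s}U_\lambda f$, one for each sign, where $\|f\|_{L^2},\|f\|_{L^p}\leq1$ and $\widehat f$ is supported in $\{|\xi|\leq4\lambda\}$. Bernstein's inequality shows that \eqref{dyadic} applies to $f$, and also that $|P_\lambda z|\lesssim\lambda^{3/2}$ on $S$ for all $\lambda\geq1$. With Lemma \ref{closed} we obtain
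\[
\tn{\one_{\Gamma_T}P_\lambda z}\lessapprox\min\big\{\lambda^{s_k(p)-s},\ \lambda^{3/2}T^{1/p_k}\big\}.
\]
Summing over $\lambda$ proves the proposition.
\end{proof}

We now solve the equation by the method of majorants. Suppose that $Z\geq0$ is supported in $\Gamma$ and $\tn{Z}\leq\delta_0$, where $\delta_0$ is a small constant depending on $k$ and $C_F$. Define an increasing sequence by $W_0=0$ and $W_{j+1}=2C_F\one_\Gamma\cR((Z+W_j)^k)$. If $\tn{W_j}\leq\delta_0$, then $\|W_{j+1}\|_X\leq2C_F(2\delta_0)^k$, and so $\tn{W_{j+1}}\leq\delta_0$ by Lemma \ref{closed}. By monotone convergence, the limit $W$ satisfies $\|W\|_X\leq2C_F(2\delta_0)^k$, and hence $\tn{Z+W}\leq2\delta_0$. Moreover, the positive linear operator
\[
\cL g=C_F\one_\Gamma\cR\big((Z+W)^{k-1}g\big)
\]
satisfies $\cL(Z+W)=W/2$. Therefore
\begin{equation}\label{majorant}
\cL^j(Z+W)\leq2^{-j}W\qquad\text{for }j\geq1.
\end{equation}
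By Proposition \ref{free} we can choose $T$ so that $\tn{\one_{\Gamma_T}z}\leq\delta_0/3$ for all data of norm at most $M$. Each of the following arguments applies uniformly to all spatial translates of $\Gamma_T$.

\emph{Existence.} Take $Z=\one_{\Gamma_T}|z|$, $v_0=0$ and $v_{j+1}=\cR F(z+v_j)$. By \eqref{F}, \eqref{majorant} and induction, $|v_j|\leq W$ and $|v_{j+1}-v_j|\leq2^{-j-1}W$ on $\Gamma_T$. So $v_j$ converges almost everywhere on $[0,T]\times\R^3$ to some $v\in X_T$, and $u=z+v$ is a solution by dominated convergence. On $\Gamma_T$ we have $|F(u)|\leq C_F(Z+W)^k$ and $v=\cR(\one_{\Gamma_T}F(u))$. Since $\tn{Z+W}$ is finite, \ref{m2} follows.

\emph{Uniqueness.} Let $v,v'\in X_T$ give two solutions with the same data. By Lemma \ref{closed} we can divide $[0,T]$ into finitely many intervals $J$ such that
\[
Z=\one_{\Gamma\cap(J\times\R^3)}(|z|+|v|+|v'|)
\]
satisfies $\tn{Z}\leq\delta_0$. Suppose that $v=v'$ in $\Gamma$ at times before $J$, and let $g=\one_{\Gamma\cap(J\times\R^3)}|v-v'|$. Then $g\leq Z$ and $g\leq\cL g$. By \eqref{majorant}, $g\leq2^{-j}W$ for all $j$, so $g=0$. Induction over the intervals completes the proof of \ref{m1}.

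\emph{Dependence on the data.} Consider two data of norm at most $M$ whose difference has norm $\theta M>0$, and take $Z=\one_{\Gamma_T}(|z|+|z'|+\theta^{-1}|z-z'|)$. On $\Gamma_T$ both sequences of iterates are bounded by the corresponding $W$, and
\[
|v_{j+1}-v_{j+1}'|\leq\cL(\theta Z+|v_j-v_j'|).
\]
By induction $|v_j-v_j'|\leq\theta W$. Hence $|v-v'|\leq\theta W$ and $|F(u)-F(u')|\leq C_F\theta(Z+W)^k$ on $\Gamma_T$, which proves \ref{m3}.

\emph{Boundedness.} Suppose that $|z|\leq M'$, and let $W$ be as in the proof of existence. If $\delta_0$ is small and $\gamma=\gamma(M')$ is large, then on $S$
\[
C_F\cR\big((M'+W)^{k-1}e^{\gamma t}\big)\leq2^kC_F\big((M')^{k-1}\gamma^{-2}+\|W\|_X^{k-1}\big)e^{\gamma t}\leq\tfrac12e^{\gamma t}.
\]
By induction $|z+v_j|\leq2M'e^{\gamma t}$ on $\Gamma_T$. This proves \ref{m4}. \qed

\section{The Proof of Theorem \ref{blowup}}

The equation is invariant under $u\mapsto\tau^{-2/(k-1)}u(t/\tau,x/\tau)$, and for fixed $\tau$ this map is bounded on the space of data. It therefore suffices to find data of arbitrarily small norm with no bounded solution on $[0,2]\times\R^3$. Since $s_k(p)>0$, we may assume that $s>0$. In each construction below we suppose that a bounded solution $u$ exists and reach a contradiction. Such a solution is the uniform limit of Picard iterates on successive short time intervals, so it is real and continuous. For both non-linearities,
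\begin{equation}\label{lower}
u\geq z+\cR(u_+^k)-\cR(u_-^k),\qquad\text{where }u_\pm=\max\{\pm u,0\}.
\end{equation}

The data will be estimated as follows. Suppose that $u_1=g_0+\sum_{i=1}^3\partial_ig_i$. Suppose also that $u_0,g_0,\dots,g_3$ are supported in a set of measure $O(\ell)$, and that their derivatives of each order $j\geq0$ are $O(\alpha\Lambda^j)$, where $\Lambda\geq1$. Each of these functions $g$ satisfies $\|P_\mu g\|_{L^p}\lesssim\alpha\ell^{1/p}\min\{1,(\Lambda/\mu)^N\}$ for all $N$, and so
\begin{equation}\label{data}
\|(u_0,u_1)\|_{s,p}\lesssim\alpha\Lambda^s\ell^{1/p}.
\end{equation}

\begin{lem}\label{ode}
Let $Q\subset\{t\geq0\}$ be a solid cone $\{t\geq t_0,\ |x-x_0|\leq t_0+d-t\}$, or the image of one under a Lorentz boost. If $m>0$ and a bounded function $u\geq0$ satisfies $u\geq m+\cR(\one_Qu^k)$ on $Q$, then $m^{k-1}d^2\leq C_k$.
\end{lem}

\begin{proof}
The kernel of $\cR$ is Lorentz invariant, so we may disregard the boost. Let $g_0=m$ and $g_{j+1}(t)=m+\int_0^t(t-t')g_j(t')^k\dd t'$. By induction $u(t,x)\geq g_j(t-t_0)$ on $Q$. Hence $g_j$ increases to a bounded solution on $[0,d]$ of $g''=g^k$, $g(0)=m$, $g'(0)=0$. But this solution blows up at a time $c_km^{-(k-1)/2}$.
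\end{proof}

Suppose first that $s<1+1/p-2/(k-1)$. Here the familiar focusing at a point is enough. Choose $a\in C_c^\infty(\R)$ with $a'\geq0$ on $(-\infty,1]$ and $a'=1$ on $[0,1]$. For large $\Lambda$ let
\[
z=\frac\alpha{|x|}\Big(a\big(\Lambda(t+|x|-1)\big)-a\big(\Lambda(t-|x|-1)\big)\Big),\qquad\alpha=\Lambda^{2/(k-1)-1}\log\Lambda.
\]
This is a smooth free wave, with data $u_0=\alpha a(\Lambda(|x|-1))/|x|$ and $u_1=\operatorname{div}(u_0x/|x|)-u_0/|x|$. By \eqref{data} with $\ell=1/\Lambda$, their norm tends to zero. On $\{t+|x|\leq1+1/\Lambda\}$ we have $z\geq0$. There $u_-\leq\cR(u_-^k)$ by \eqref{lower}, so $u\geq0$ by Gronwall's inequality. On the cone with $x_0=0$, $d=1/(2\Lambda)$ and $t_0=1+d$ we have $z=2\alpha\Lambda$. Lemma \ref{ode} gives $(\log\Lambda)^{k-1}\lesssim1$, which is false for large $\Lambda$.

For the rest of the section, suppose that $s<s_0:=1-1/k-1/(k-1)$. We use the coordinates $y=x_3-t$, $\bar y=x_3+t$ and $x'=(x_1,x_2)$, in which $\Box=-4\partial_y\partial_{\bar y}-\Delta_{x'}$. The kernel of $\cR$ is $(2\pi)^{-1}\one_{\{t>0\}}\delta(t^2-|x|^2)$. Extending $G$ by zero to $t<0$ and integrating out $\bar y$, we find
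\begin{equation}\label{null}
\cR G(\bar y,y,x')=\frac1{4\pi}\int_0^\infty\!\!\int_{\R^2}G\Big(\bar y-\frac{|x'-x''|^2}h,\ y+h,\ x''\Big)\frac{\mathrm{d}x''\dd h}h.
\end{equation}
When $t\leq2$, only the region $|x'-x''|^2\leq4h$ contributes.

For $y>0$ put $\phi=\bar y+|x'|^2/y$ and $\zeta=x'/y$. The level sets of $\phi$ lie in the backward light cones with vertices on the ray $\{y=0,\ x'=0\}$. For smooth $w=w(\tau,\phi,\zeta)$, the chain rule gives a form of H.~Bateman's conformal transformation \cite{B},
\begin{equation}\label{bateman}
\Box\big(y^{-1}w(1/y,\phi,\zeta)\big)=y^{-3}(4\partial_\tau\partial_\phi w-\Delta_\zeta w)(1/y,\phi,\zeta),
\end{equation}
because the terms containing $\partial_\phi w$, $\partial_\phi^2w$ and $\nabla_\zeta\partial_\phi w$ cancel.

\emph{The free wave.} Fix $0<\varepsilon<1/k$ with $s(1+2\varepsilon)<s_0-\varepsilon/2$, and an integer $J\geq(k+3)/\varepsilon$. Let $b>0$ be a parameter tending to zero, and set
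\[
\kappa=b^\varepsilon,\qquad L=\frac1{b\kappa},\qquad\alpha=b^{s_0}\kappa^{-1/2}\leq1,\qquad M=\alpha^kb^{2-k}=b^{-1/(k-1)}\kappa^{-k/2}.
\]
Let $\beta$ be a smooth $1$-periodic function of mean zero such that
\[
\beta\geq-C\kappa,\qquad\beta\geq1\text{ on }[0,\kappa],\qquad|\beta^{(j)}|\lesssim\kappa^{-j}\text{ for }j\geq0.
\]
A periodised bump of height $2$ and width comparable to $\kappa$, minus its mean, will do. Let $\beta_J$ be the periodic function of mean zero with $\beta_J^{(J)}=\beta$. Fix smooth cut-offs $\rho$ and $\chi$ with values in $[0,1]$, where $\rho$ is supported in $[1,4]$ and equals one on $[2,3]$, and $\chi$ is supported in $\{|\zeta|\leq2\}$ and equals one on $\{|\zeta|\leq1\}$. The function $a(\phi)=L^{-J}\rho(\phi)\beta_J(L\phi)$ satisfies
\[
a^{(J)}=\rho(\phi)\beta(L\phi)+O(L^{-1}),\qquad|a^{(J-j)}|\lesssim L^{-j},\qquad|a^{(J+i)}|\lesssim(L/\kappa)^i,
\]
for $0\leq j\leq J$ and $i\geq0$. For $y>0$ define
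\[
\tilde z=\frac\alpha y\sum_{j=0}^J\frac{(\Delta^j\chi)(\zeta)}{j!\,(4y)^j}\,a^{(J-j)}(\phi).
\]
When we apply \eqref{bateman} the sum telescopes, leaving
\[
\Box\tilde z=-\frac\alpha{y^3}\frac{(\Delta^{J+1}\chi)(\zeta)}{J!\,(4y)^J}\,a(\phi).
\]
For $y\geq b$ this is $O(b^{-3}\kappa^J)=O(b^k)$.

Let $(u_0,u_1)$ be the Cauchy data of $\tilde z$ at $t=0$, extended by zero to $x_3\leq0$. At $t=0$ we have $\phi=x_3(1+|\zeta|^2)$, so the data are supported in $\{1/5\leq x_3\leq4,\ |x'|\leq8\}$. On this set $1/y$, $\phi$ and $\zeta$ have bounded derivatives, and $|\nabla_x\phi|=1+|\zeta|^2\geq1$. The identity $a^{(i+1)}(\phi)=|\nabla_x\phi|^{-2}\nabla_x\phi\cdot\nabla_x(a^{(i)}(\phi))$ puts $u_1$ in the form required for \eqref{data}, with $\Lambda=L/\kappa$ and $\ell=1$. Hence
\[
\|(u_0,u_1)\|_{s,p}\lesssim b^{s_0-\varepsilon/2-s(1+2\varepsilon)}\to0.
\]
By finite speed of propagation, $z$ and $u$ vanish for $y>4$. The set $\Omega=\{0\leq t\leq2,\ y\geq b\}$ contains the solid backward cone of each of its points. So on $\Omega$ we have $z=\tilde z-\cR\Box\tilde z$, and since $(Ly)^{-1}\leq\kappa$ there,
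\begin{equation}\label{shape}
z=\frac\alpha y\Big(\chi(\zeta)\rho(\phi)\beta(L\phi)+O(\kappa)\one_{\{|\zeta|\leq2\}}\Big)+O(b^k).
\end{equation}

\emph{The negative part of the solution.} Let $W=\kappa^{k-1}\alpha^ky^{2-k}=\kappa^{k-1}M(b/y)^{k-2}$. We claim that, for small $b$,
\begin{equation}\label{negative}
\cR(u_-^k)\leq W\qquad\text{on }\Omega.
\end{equation}
Only points with $y\leq4$ need be considered, and at these $b^k=o(W)$ because $\varepsilon<1/k$. By \eqref{shape}, $z_-\lesssim\kappa\alpha y^{-1}\one_{\{|x'|\leq2y\}}+b^k$ on $\Omega$. Hence \eqref{null} gives
\begin{align*}
\cR(z_-^k)&\lesssim(\kappa\alpha)^k\int_0^\infty(y+h)^{-k}\min\Big\{1,\frac{(y+h)^2}h\Big\}\dd h+b^k\\
&\lesssim(\kappa\alpha)^ky^{2-k}\log(1/b)+b^k=o(W).
\end{align*}
Since $yW^{k-1}$ decreases in $y$, it also gives
\[
\cR(W^k)\leq\int_0^\infty W(y+h)^k\dd h\lesssim yW^k\leq b(\kappa^{k-1}M)^{k-1}W=\kappa^{(k-1)(k/2-1)}W.
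\]
Thus $\cR((z_-+W)^k)\leq W/2$ at these points when $b$ is small. Suppose that \eqref{negative} holds for $t\leq t_1$, as it does when $t_1=0$. Then $u_-\leq z_-+W$ on $\Omega\cap\{t\leq t_1\}$ by \eqref{lower}. For $t\leq t_1+\tau$ and $b\leq y\leq4$ it follows that
\[
\cR(u_-^k)\leq W/2+\tau^2\|u\|_{L^\infty}^k.
\]
As $W$ is bounded below for $y\leq4$, this is at most $W$ for some $\tau>0$ independent of $t_1$. Finitely many steps prove \eqref{negative}. Consequently
\begin{equation}\label{positive}
u\geq z-\kappa^{k-1}M+\cR(u_+^k)\qquad\text{on }\Omega.
\end{equation}

\emph{The generated wave packet.} Consider the disjoint subsets of $\Omega$
\begin{align*}
\Sigma&=\{3b\leq y\leq4b,\ |x'|\leq b,\ 2\leq\phi\leq3,\ L\phi\in[0,\kappa]+\Z\},\\
\Pi&=\{b\leq y\leq2b,\ b/16\leq|x'|^2\leq b/4,\ 5/2\leq\bar y\leq3\}.
\end{align*}
We have $\kappa^{k-1}M\leq b^{-1/(k-1)}=o(\alpha/b)$. So \eqref{shape} and \eqref{positive} show that $u\geq\alpha/(8b)$ on $\Sigma$.

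Now evaluate \eqref{null} at a point of $\Pi$, keeping only $|x''|\leq b$ and $3b\leq y+h\leq4b$. Then $b\leq h\leq3b$ and, for small $b$, $b/17\leq|x'-x''|^2\leq b/3$. The value of $\phi$ at the point of integration is
\[
\bar y-\frac{|x'-x''|^2}h+\frac{|x''|^2}{y+h}.
\]
It lies in $[2,3]$, and its derivative in $h$ is comparable to $1/b$. As $h$ runs through its interval of length $b$, the quantity $L\phi$ runs through an interval of length comparable to $L$. So, for each $x''$, the point of integration belongs to $\Sigma$ for a set of $h$ of measure at least $c\kappa b$. Thus, on $\Pi$,
\[
\cR(\one_\Sigma u^k)\gtrsim(\alpha/b)^k\kappa b^2=\kappa M.
\]
On $\Pi$ we also have $|\zeta|>2$, so $z=O(b^k)$. Since $\kappa^{k-1}=o(\kappa)$, \eqref{positive} yields
\[
u\geq c\kappa M+\cR(\one_\Pi u_+^k)\qquad\text{on }\Pi.
\]
The boost $(\bar y,y)\mapsto(b^{1/2}\bar y,b^{-1/2}y)$ maps $\Pi$ onto a set containing a ball of radius comparable to $b^{1/2}$. Lemma \ref{ode} therefore applies with $m=c\kappa M$ and $d\approx b^{1/2}$, and gives
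\[
1\gtrsim(\kappa M)^{k-1}b=\kappa^{-(k-1)(k/2-1)}.
\]
This is false for small $b$, and the theorem follows. \qed

\section{Proof of Theorem \ref{cone}}\label{conesection}

We return to general $n\geq3$. The theorem rests on the following identity, which we derive using the conformal vector field of C.~Morawetz \cite{M}. It belongs to the same family as the trace identities of \cite{FPR} for cylinders and of \cite{RY} for cones with vertex on the initial plane. For $n=3$ it can be viewed as a Plancherel formula for integrals over horospheres, as in \cite{LP}.

\begin{prop}\label{identity}
Let $f$ be smooth and compactly supported in $\{|x|<T\}$, and let $u=\cos(t|D|)f$. Then
\[
\int_0^T\int_{\Sph}|u(t,(T-t)\omega)|^2(T-t)^{n-2}\dd\omega\,\frac{\mathrm{d}t}t=\int\frac{|f(x)|^2}{T^2-|x|^2}\dd x.
\]
\end{prop}

\begin{proof}
We may assume that $f$ is real. Let $v$ be the free wave with $v(0)=0$ and $\partial_tv(0)=f/(T^2-|x|^2)$, and let
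\[
Y=(T^2-t^2-|x|^2)\partial_t-2t\,x\cdot\nabla-(n-1)t.
\]
We have $\Box Y=(Y-4t)\Box$, so $Yv$ is a free wave. At $t=0$ it satisfies $Yv=f$ and
\[
\partial_tYv=(T^2-|x|^2)\Delta v-2x\cdot\nabla v-(n-1)v=0.
\]
Therefore $u=Yv$.

Write $r=T-t$ and $\tilde u(t,\omega)=r^{(n-1)/2}u(t,r\omega)$, and define $\tilde v$ likewise. On the cone $|x|=r$ we have $Y=2tr(\partial_t-\partial_{|x|})-(n-1)t$, which means that
\begin{equation}\label{tangent}
\tilde u=2tr\,\partial_t\tilde v.
\end{equation}
Let $I(t)=\int_{|x|<r}(u\,\partial_tv-v\,\partial_tu)\dd x$. By Green's formula,
\[
I'(t)=-\int_{\Sph}(\tilde u\,\partial_t\tilde v-\tilde v\,\partial_t\tilde u)\dd\omega.
\]
Now $I(T)=0$, and $\tilde u\tilde v$ vanishes at $t=0$ and at $t=T$. Integrating by parts and using \eqref{tangent}, we obtain
\[
\int\frac{f^2}{T^2-|x|^2}\dd x=I(0)=2\int_0^T\!\!\int_{\Sph}\tilde u\,\partial_t\tilde v\dd\omega\dd t=\int_0^T\!\!\int_{\Sph}\frac{\tilde u^2}{tr}\dd\omega\dd t.\qedhere
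\]
\end{proof}

The weight $(T^2-|x|^2)^{-1}$ fails to be integrable only logarithmically. Data very close to the sphere $|x|=T$ will be handled by a cruder estimate.

\begin{lem}\label{crude}
If $\|w(t)\|_{L^2}\leq a$ and $\|\nabla w(t)\|_{L^2}\leq\lambda a$ for all $t\geq0$, then
\[
\cC(|w|^2)(T,x)\lesssim\lambda a^2\log(2+\lambda T).
\]
\end{lem}

\begin{proof}
For a test function $g$, the fundamental theorem of calculus and the Cauchy--Schwarz inequality show that $r^{n-1}|g(r\omega)|^2$ is bounded by each of
\[
2\int_r^\infty|g(\rho\omega)||\nabla g(\rho\omega)|\rho^{n-1}\dd\rho\qquad\text{and}\qquad\frac r{n-2}\int_r^\infty|\nabla g(\rho\omega)|^2\rho^{n-1}\dd\rho.
\]
Integrating in $\omega$ and using density, we see that the integral of $|w(t)|^2$ over any sphere of radius $r$ is $O(\lambda a^2\min\{1,\lambda r\})$. It remains to take $t=T-r$ and integrate over $0<r<T$ with respect to $\mathrm{d}r/r$.
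\end{proof}

Applied to $w=U_\lambda f$, Lemma \ref{crude} gives the bound in Theorem \ref{cone} involving $\|f\|_{L^2}$. For the other bound let $\|f\|_{L^\infty}=1$. The case $\lambda=1$ follows from \eqref{sup} and \eqref{mass}, so let $\lambda\geq2$ and put $u=\cos(t|D|)P_\lambda f$. We first show that
\begin{equation}\label{cosine}
\cC(|u|^2)(T,x)\lesssim(1+T)^n\log\lambda\qquad\text{for all }T>0,\ x\in\R^n.
\end{equation}

By translation, take $x=0$. We have $|P_\lambda f|\lesssim1$ and $|\nabla P_\lambda f|\lesssim\lambda$. Using smooth cut-offs at scale $1/\lambda$, write $P_\lambda f=f_1+f_2$ near $\{|y|\leq T\}$, where $f_1$ and $f_2$ obey the same bounds and
\[
\operatorname{supp}f_1\subset\{|y|\leq T-1/\lambda\},\qquad\operatorname{supp}f_2\subset\big\{\big||y|-T\big|\leq4/\lambda\big\}.
\]
(If $T\leq3/\lambda$ we take $f_1=0$.) By finite speed of propagation, $u=\cos(t|D|)(f_1+f_2)$ on the cone. By Proposition \ref{identity}, the contribution of $f_1$ to \eqref{cosine} is at most a constant times
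\[
T\int_{|y|\leq T-1/\lambda}\frac{\mathrm{d}y}{T^2-|y|^2}\lesssim T^{n-1}\log(2+\lambda T).
\]
To $\cos(t|D|)f_2$ we apply Lemma \ref{crude} with $a^2\approx\lambda^{-1}(1+T)^{n-1}$, which gives $O((1+T)^{n-1}\log(2+\lambda T))$. This proves \eqref{cosine}.

Finally we pass from $u$ to $U_\lambda f$. By complex conjugation it is enough to treat the plus sign. Choose a Schwartz function $\vartheta$ on $\R$ with $\widehat\vartheta=2$ on $[1/2,2]$ and $\widehat\vartheta=0$ on $(-\infty,0]$. Then
\[
U_\lambda f(t,x)=\int\lambda\vartheta(\lambda\tau)u(t-\tau,x)\dd\tau.
\]
By the Cauchy--Schwarz inequality, $\cC(|U_\lambda f|^2)(T,x)$ is at most a constant times
\[
\int\lambda|\vartheta(\lambda\tau)|\Big(\int_0^T\!\!\int_{\Sph}|u(t-\tau,x+(T-t)\omega)|^2(T-t)^{n-2}\dd\omega\dd t\Big)\dd\tau.
\]
The part of the inner integral where $t>\tau$ is empty unless $\tau<T$. In that case it is at most $\cC(|u|^2)(T-\tau,x)$, which is $O((1+T+|\tau|)^n\log\lambda)$ by \eqref{cosine}. In the remaining part $|t-\tau|\leq|\tau|$, so by \eqref{sup} it is $O(T^{n-1}(1+\lambda|\tau|)^{n-1})$. Since $\vartheta$ decays rapidly, integration in $\tau$ gives
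\[
\cC(|U_\lambda f|^2)(T,x)\lesssim(1+T)^n\log\lambda,
\]
and Theorem \ref{cone} is proved. \qed

\end{document}
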